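\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\car}{\operatorname{Car}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Pointwise domination of positive dyadic shifts by one stopping rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Conde-Alonso and Rey that a multilinear
positive dyadic shift of complexity $m$ is pointwise bounded by a constant times
$m+1$ times a sparse operator. The proof uses one stopping rule, Chebyshev's
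inequality and the inequality of arithmetic and geometric means. The sparse
collection does not depend on $m$, and the constant does not depend on the
dimension.
\end{abstract}

\maketitle

\section{Introduction}

Many estimates for singular integrals are obtained by comparison with positive
dyadic operators. A well-known instance is A. Lerner's proof \cite{Lerner} of
T. Hyt\"onen's $A_2$ theorem \cite{HytonenA2}. There a Calder\'on-Zygmund
operator is first bounded by a series of positive dyadic shifts of growing
complexity, and each of these is then compared with a shift of complexity zero.
This note is about the second step.

Let $P\subset\mathbb{R}^d$ be a half-open cube and let $\mathscr{D}(P)$ be the
set of its dyadic subcubes, $P$ included. We write $Q^{(m)}$ for the $m$-th
dyadic ancestor of $Q$ and $\avg{f}_Q$ for the mean of $f$ over $Q$. A collection
$\mathcal{S}\subset\mathscr{D}(P)$ is \emph{sparse} if there are pairwise
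disjoint measurable sets $E(Q)\subset Q$, $Q\in\mathcal{S}$, with
$|E(Q)|\geq\frac12|Q|$. Its shift of complexity $m$ is
\[
  \mathcal{A}^m_{\mathcal{S}}f
  =\sum_{Q\in\mathcal{S},\ Q^{(m)}\subseteq P}\avg{f}_{Q^{(m)}}\one_Q .
\]
Lerner compared these operators with those of complexity zero in norm, by
duality. J. M. Conde-Alonso and G. Rey \cite[Theorem A]{CR} showed that the
comparison holds pointwise. We prove their theorem in the following form.

\begin{ltheorem}\label{thm:A}
Let $\mathcal{S}\subset\mathscr{D}(P)$ be sparse and let $f\geq0$ be integrable
on $P$. There is a sparse collection $\mathcal{S}'\subset\mathscr{D}(P)$ such that
\[
  \mathcal{A}^m_{\mathcal{S}}f(x)\leq 8(m+4)\,\mathcal{A}^0_{\mathcal{S}'}f(x)
  \qquad\text{for all $x\in P$ and all $m\geq0$.}
\]
\end{ltheorem}

The full result of \cite{CR} allows several functions, and a Carleson sequence in
place of $\mathcal{S}$. That is the version we prove, as Theorem \ref{thm:main}.

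We know of three earlier arguments. The one in \cite{CR} splits the scales into
$m$ classes, runs a selection algorithm with memory on each class, and runs it
once more to merge the results. Sparseness comes from a weak-type bound for the
shifts, uniform in $m$, which is proved with the Carleson embedding theorem and a
Calder\'on-Zygmund decomposition. T. H\"anninen \cite{Hanninen} shortened the
selection in the linear case by stopping on the partial sums of the operator,
following M. Lacey \cite{Lacey}. His proof still needs the weak-type bound.

The closest argument to ours is that of A. Lerner and F. Nazarov \cite{LN}, which
is independent of \cite{CR} and works on all of $\mathbb{R}^d$. They enlarge
$\mathcal{S}$ by adding stopping cubes for the averages, replace each ancestor by
the smallest cube of the new collection that contains it, and count repetitions.
This avoids the weak-type bound for the shifts. In its place they use a packing
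lemma for stopping families, a second lemma showing that the enlarged collection
is Carleson \cite[Lemmas 6.7 and 6.8]{LN}, and the fact that Carleson collections
are sparse. They treat collections rather than sequences, and the enlargement
worsens the sparseness constant, so a further step is needed to reach the
statement in \cite{CR}.

The proof given here needs none of these auxiliary results. We do not stop on the
operator, and we do not ask $\mathcal{S}'$ to contain $\mathcal{S}$. Instead we
add the counting function of $\mathcal{S}$ to $f$, both normalized on the current
cube, and stop when the mean of the sum exceeds $4$. One use of Chebyshev's
inequality shows that the stopping cubes are sparse. Between two of them the
averages of $f$ are controlled and only boundedly many cubes of $\mathcal{S}$
occur. Moving this range of scales down by $m$ generations brings in at most $m$
more cubes, and the theorem follows.

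The two parts of the stopping rule are classical. Stopping on averages gives the
principal cubes of B. Muckenhoupt and R. Wheeden \cite{MW}, and stopping on a
counting function is the usual route to John-Nirenberg estimates for Carleson
sequences. The factor $m$ also comes from a count of generations in
\cite{Hanninen} and \cite{LN}. Our contribution is the observation that the
combined rule proves the whole theorem by itself.

Section \ref{sec:pointwise} contains the complete proof. Section
\ref{sec:applications} records two consequences, for series of shifts and for
general measures. In the appendix we check that the linear growth in $m$ is
necessary.

\section{Pointwise domination}\label{sec:pointwise}

A sequence $\alpha=\{\alpha_Q\}_{Q\in\mathscr{D}(P)}$ of nonnegative numbers is
\emph{Carleson} if
\[
  \|\alpha\|_{\car(P)}
  =\sup_{S\in\mathscr{D}(P)}\frac{1}{|S|}\sum_{Q\in\mathscr{D}(S)}\alpha_Q|Q|
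  <\infty .
\]
For nonnegative integrable functions $\vec f=(f_1,\dots,f_k)$ on $P$, put
\[
  F(Q)=\prod_{i=1}^k\avg{f_i}_Q,
  \qquad
  \mathcal{A}^m_{P,\alpha}\vec f
  =\sum_{Q\in\mathscr{D}(P),\ Q^{(m)}\subseteq P}\alpha_Q\,F(Q^{(m)})\,\one_Q .
\]
All sums have nonnegative terms and are allowed to be infinite.

\begin{theorem}\label{thm:main}
For every Carleson sequence $\alpha$ and every such $\vec f$ there is a sparse
collection $\mathcal{S}'\subset\mathscr{D}(P)$ such that, for all $x\in P$ and
all $m\geq0$,
\begin{equation}\label{eq:main}
  \mathcal{A}^m_{P,\alpha}\vec f(x)
  \leq 4^k(m+4)\,\|\alpha\|_{\car(P)}\sum_{S\in\mathcal{S}'}F(S)\one_S(x).
\end{equation}
\end{theorem}

We define $\mathcal{S}'$, and then verify \eqref{eq:main} and sparseness in turn.
We may assume that $\|\alpha\|_{\car(P)}=1$, so that $\alpha_Q\leq1$ for all $Q$.
On each cube $S\in\mathscr{D}(P)$ consider the nonnegative function
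\[
  g_S=\sum_{Q\in\mathscr{D}(S)}\alpha_Q\one_Q
      +\frac1k\sum_{i=1}^k\frac{f_i}{\avg{f_i}_S},
\]
where a quotient with zero denominator is read as $0$. Each of the two terms has
mean at most $1$ on $S$, so $\avg{g_S}_S\leq2$. Let
\[
  \ch(S)=\bigl\{\text{maximal cubes $R\in\mathscr{D}(S)$ with }
  \avg{g_S}_R>4\bigr\}.
\]
These are pairwise disjoint strict subcubes of $S$. The collection $\mathcal{S}'$
is obtained by starting with $P$ and adding $\ch(S)$ whenever $S$ has been added.

\begin{lemma}\label{lem:pointwise}
The collection $\mathcal{S}'$ satisfies \eqref{eq:main}.
\end{lemma}

\begin{proof}
Fix $x\in P$ and let $P=Q_0\supset Q_1\supset\cdots$ be the cubes of
$\mathscr{D}(P)$ that contain $x$. Then
\[
  \mathcal{A}^m_{P,\alpha}\vec f(x)=\sum_{n\geq0}\alpha_{Q_{n+m}}F(Q_n).
\]
Cut $\{0,1,2,\dots\}$ into intervals by starting a new one at each $n$ with
$Q_n\in\mathcal{S}'$. Let $I$ be one of these intervals, finite or not, let $s$
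be its first element, and put $S=Q_s$.

If $n\in I$, then $Q_n$ lies in no cube of $\ch(S)$, and so
$\avg{g_S}_{Q_n}\leq4$. Since $\one_{Q_j}=1$ on $Q_n$ for $s\leq j\leq n$, this
gives
\[
  \sum_{j=s}^n\alpha_{Q_j}
  +\frac1k\sum_{i=1}^k\frac{\avg{f_i}_{Q_n}}{\avg{f_i}_S}\leq4
  \qquad(n\in I).
\]
Take the supremum over $n\in I$ in the first term, and apply the inequality of
arithmetic and geometric means to the second. We get
\[
  \sum_{j\in I}\alpha_{Q_j}\leq4
  \qquad\text{and}\qquad
  F(Q_n)\leq4^kF(S)\quad(n\in I).
\]
(If some $\avg{f_i}_S$ vanishes, the second bound holds because $F(Q_n)=0$.)
The translate $I+m$ has at most $m$ elements outside $I$, and every coefficient
is at most $1$. Therefore
\[
  \sum_{n\in I}\alpha_{Q_{n+m}}F(Q_n)
  \leq4^kF(S)\sum_{j\in I+m}\alpha_{Q_j}
  \leq4^k(m+4)F(S).
\]
There is one interval for each $S\in\mathcal{S}'$ containing $x$, so summing over
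the intervals gives \eqref{eq:main}.
\end{proof}

\begin{lemma}\label{lem:sparse}
The sets $E(S)=S\setminus\bigcup_{R\in\ch(S)}R$, $S\in\mathcal{S}'$, are pairwise
disjoint and satisfy $|E(S)|\geq\frac12|S|$.
\end{lemma}

\begin{proof}
They are disjoint because any cube of $\mathcal{S}'$ strictly inside $S$ lies in
a cube of $\ch(S)$. Moreover,
\[
  \sum_{R\in\ch(S)}|R|
  \leq\frac14\sum_{R\in\ch(S)}\int_Rg_S
  \leq\frac14\int_Sg_S
  \leq\frac12|S|. \qedhere
\]
\end{proof}

This proves Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Theorem \ref{thm:main} with $k=1$ and with $\alpha$ the indicator of
$\mathcal{S}$. We have $\|\alpha\|_{\car(P)}\leq2$, since for every
$S\in\mathscr{D}(P)$
\[
  \sum_{Q\in\mathcal{S},\ Q\subseteq S}|Q|
  \leq2\sum_{Q\in\mathcal{S},\ Q\subseteq S}|E(Q)|\leq2|S|. \qedhere
\]
\end{proof}

\begin{remark}
Suppose that $P$ belongs to a dyadic grid and that the $f_i$ vanish outside $P$.
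Then \eqref{eq:main} remains true if the restriction $Q^{(m)}\subseteq P$ is
dropped from the definition of the shift. Indeed, the new terms have indices
$n=-m,\dots,-1$ and satisfy $F(Q_n)\leq F(P)$. If we add these indices to the
first interval $I$, its translate by $m$ still has at most $m$ elements outside
the original $I$.
\end{remark}

\section{Applications}\label{sec:applications}

The applications to Calder\'on-Zygmund operators and square functions in
\cite{CR} use only the statement of the domination theorem, and we do not repeat
them. The two below use features of the present proof.

\subsection{Series of shifts}

Since $\mathcal{S}'$ does not depend on $m$, we can sum \eqref{eq:main} directly.

\begin{corollary}
With $\alpha$, $\vec f$ and $\mathcal{S}'$ as in Theorem \ref{thm:main}, and for
any numbers $c_m\geq0$,
\[
  \sum_{m\geq0}c_m\,\mathcal{A}^m_{P,\alpha}\vec f
  \leq4^k\|\alpha\|_{\car(P)}\Bigl(\sum_{m\geq0}(m+4)c_m\Bigr)
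  \sum_{S\in\mathcal{S}'}F(S)\one_S
  \qquad\text{on $P$.}
\]
\end{corollary}

When $c_m=\omega(2^{-m})$ for a modulus of continuity $\omega$, the series in
parentheses converges exactly under the logarithmic Dini condition
$\int_0^1\omega(t)(1+\log\frac1t)\frac{dt}{t}<\infty$.

\subsection{General measures}

H\"anninen \cite{Hanninen} proved the linear theorem for measures that need not
be doubling, using a Calder\'on-Zygmund decomposition adapted to them. Here the
multilinear version requires no additional argument.

\begin{corollary}
Let $\mu$ be a finite Borel measure on $P$. Discard the cubes of $\mu$-measure
zero, and define integrability, averages, Carleson sequences and sparseness with
respect to $\mu$. Then Theorem \ref{thm:main} holds for $\mu$-almost every
$x\in P$, with the same constant.
\end{corollary}

\begin{proof}
The union of the discarded cubes is $\mu$-null. For $x$ outside it, the proof of
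Lemma \ref{lem:pointwise} is unchanged. The proof of Lemma \ref{lem:sparse} holds
with $\mu$ in place of Lebesgue measure.
\end{proof}

\appendix

\section{The linear growth in \texorpdfstring{$m$}{m}}

The 2014 preprint of \cite{CR} asks whether the factor $m+1$ can be removed. It
cannot. We use the collection with which Hyt\"onen
\cite[Section 4]{HytonenRemarks} showed that the weak-type norm of the adjoint
shift grows linearly. What follows is essentially a dual form of his example.

\begin{theorem}
For each $m\geq0$ there are a sparse $\mathcal{S}\subset\mathscr{D}(P)$ and a
bounded $f\geq0$ with the following property. If
$\mathcal{S}'\subset\mathscr{D}(P)$ is sparse and
$\mathcal{A}^m_{\mathcal{S}}f\leq C\mathcal{A}^0_{\mathcal{S}'}f$ almost
everywhere on $P$, then $C\geq(m+1)/2$.
\end{theorem}

\begin{proof}
For each cube $L$ of generation $m$ in $\mathscr{D}(P)$, choose cubes
$L=L_0\supset L_1\supset\dots\supset L_{m+1}$, each a dyadic child of the one
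before. Let $\mathcal{S}$ consist of all the cubes $L_j$ with $0\leq j\leq m$.
It is sparse, with $E(L_j)=L_j\setminus L_{j+1}$. Put
\[
  f=(1-2^{-d})^{-1}\sum_L\one_{L\setminus L_1}.
\]
The mean of $f$ is $1$ on every cube of generation at most $m$, and $0$ on every
subcube of any $L_1$. The cube $(L_j)^{(m)}$ has generation $j$. Hence, for
$x\in L_{m+1}$,
\[
  \mathcal{A}^m_{\mathcal{S}}f(x)=m+1,
  \qquad
  \mathcal{A}^0_{\mathcal{S}'}f(x)=N(L):=\#\{Q\in\mathcal{S}':Q\supseteq L\}.
\]
Since $\sum_LN(L)|L|\leq\sum_{Q\in\mathcal{S}'}|Q|\leq2|P|$, some $L$ has
$N(L)\leq2$. The assumed inequality on the corresponding $L_{m+1}$ gives
$m+1\leq2C$.
\end{proof}

\end{document}
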